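\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assume*}{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[The Dixmier-Moeglin equivalence]{The Dixmier-Moeglin equivalence for frame-preserving Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated complex noetherian algebra satisfying the Dixmier-Moeglin equivalence, and let $S=R[x;\sigma,\delta]$, where $\sigma$ and $\delta$ preserve a finite-dimensional generating subspace of $R$. We show that $S$ satisfies the equivalence whenever $\sigma\delta=q\delta\sigma$ for a nonzero scalar $q$. This removes the hypotheses of complete primality and finite Gelfand-Kirillov dimension from a theorem of Bell, Wu and Wu, allows $\sigma$ and $\delta$ to occur together, and can be iterated. We then let $\delta$ be a sum of $\lambda$-skew derivations, with $\lambda$ ranging over a finite set $\Lambda$ that generates a torsion-free group. Here rational primes of $S$ are always primitive. The full equivalence is preserved for all $R$ of finite Gelfand-Kirillov dimension if and only if $\Lambda$ has one element, or $\Lambda$ omits $1$ and generates a cyclic group.
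\end{abstract}

\maketitle

\section{Introduction}

The simple modules of a noncommutative algebra are usually out of reach, but their annihilators can often be located inside the prime spectrum. The model result is that of Dixmier \cite{Dix} and Moeglin \cite{Moe} for enveloping algebras of finite-dimensional complex Lie algebras, and it leads to the following notion.

\begin{definition}
A noetherian $k$-algebra $R$ satisfies the \emph{Dixmier-Moeglin equivalence} if three conditions on a prime ideal $P$ always agree:
\begin{enumerate}
\item[(A)] $P$ is primitive;
\item[(B)] $P$ is \emph{rational}: the centre of the Goldie quotient ring of $R/P$ is algebraic over $k$;
\item[(C)] $P$ is \emph{locally closed}: it is not the intersection of the primes that strictly contain it.
\end{enumerate}
\end{definition}

Throughout, $k$ is an uncountable algebraically closed field of characteristic zero, for instance $\mathbb{C}$. We study the Ore extension $R[x;\sigma,\delta]$, in which $xr=\sigma(r)x+\delta(r)$ for a $k$-algebra automorphism $\sigma$ and a $k$-linear $\sigma$-derivation $\delta$ of $R$. The equivalence holds for many iterated Ore extensions arising from quantum groups \cite{GL2,BG}. It can be lost in a single step, however, even when $R$ is commutative \cite{Lor1,BLLM}. Bell, Wu and Wu proposed a condition that rules out those examples.

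\begin{definition}
A \emph{frame} of $R$ is a finite-dimensional generating subspace containing $1$. The extension $R[x;\sigma,\delta]$ is \emph{frame-preserving} if some frame is stable under both $\sigma$ and $\delta$.
\end{definition}

They proved \cite[Theorem 1.6]{BWW} that the equivalence passes from a finitely generated noetherian algebra $R$ to a frame-preserving extension under three further hypotheses: $R$ has finite Gelfand-Kirillov dimension, all primes of $R$ are completely prime, and either $\sigma=1$ or $\delta=0$. They asked about removing the second and third, so as to reach iterated extensions; the question of complete primality is raised again in \cite{Bell}. Bell, Burkhardt and Priebe \cite{BBP} later treated extensions of Gelfand-Kirillov dimension less than four, when $R$ is a commutative domain or $\sigma=1$.

Our first result removes the first two hypotheses and replaces the third by the $q$-skew condition.

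\begin{theorem}\label{thm:main}
Let $R$ be a finitely generated noetherian $k$-algebra satisfying the Dixmier-Moeglin equivalence, and let $S=R[x;\sigma,\delta]$ be frame-preserving. If $\sigma\delta=q\delta\sigma$ for some $q\in k^*$, then $S$ satisfies the Dixmier-Moeglin equivalence.
\end{theorem}

The scalar $q$ may be a root of unity and $\delta$ need not be locally nilpotent. Since $S$ inherits the hypotheses on $R$, the theorem can be iterated.

\begin{corollary}
Let $R$ be as in Theorem \ref{thm:main}. Then $R[x_1;\sigma_1,\delta_1]\cdots[x_n;\sigma_n,\delta_n]$ satisfies the Dixmier-Moeglin equivalence if each step is frame-preserving and $\sigma_i\delta_i=q_i\delta_i\sigma_i$ with $q_i\in k^*$.
\end{corollary}

Over $k$, this contains both the case of solvable enveloping algebras and the case of CGL extensions.

To go beyond the $q$-skew condition, let $\Lambda\subseteq k^*$ be finite and nonempty. We say that $\delta$ has \emph{type} $\Lambda$ if $\delta=\sum_{\lambda\in\Lambda}\delta_\lambda$ for $\sigma$-derivations $\delta_\lambda$, possibly zero, with $\sigma\delta_\lambda=\lambda\delta_\lambda\sigma$. When $\sigma$ is diagonalizable, every frame-preserving extension has a type. For example, $U_q(\mathfrak{sl}_2)$ is an extension of type $\{q^2,q^{-2}\}$ of its Borel subalgebra. Our second result determines which torsion-free types preserve the equivalence.

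\begin{theorem}\label{thm:type}
Suppose that $\Lambda$ generates a torsion-free group $\Gamma$. Let $R$ be as in Theorem \ref{thm:main}, and let $S=R[x;\sigma,\delta]$ be frame-preserving with $\delta$ of type $\Lambda$.
\begin{enumerate}
\item A prime ideal of $S$ is primitive if and only if it is rational.
\item If $1\notin\Lambda$, $\Gamma$ is cyclic and $\GK R<\infty$, then $S$ satisfies the Dixmier-Moeglin equivalence.
\item If $|\Lambda|\ge2$, and $1\in\Lambda$ or $\Gamma$ is not cyclic, then the equivalence fails for some such $S$, with $R$ a quantum plane all of whose primes are completely prime.
\end{enumerate}
\end{theorem}

Part (3) is included for sharpness. Its examples are down-up algebras \cite{BR}, whose representation theory is well understood \cite{Jor}. They show that the third hypothesis of \cite{BWW} cannot simply be deleted.

We use two main tools from earlier work. One is the method of Goodearl and Letzter \cite{GL1}, who realize primes of $S$ as annihilators of quotients of induced bimodules. The other is the theory of algebraic group actions on rational ideals, due to Moeglin and Rentschler, Vonessen, and in the form we need Lorenz \cite{Lor2,Lor3}. The induced bimodules behave like Verma modules. We show that the equivalence can fail only through a family of them that become reducible in higher and higher degree. No such family exists in the $q$-skew case. Under the hypotheses of Theorem \ref{thm:type}(2), we show that such a family would force superpolynomial growth.

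In \S2 we describe the primes of an arbitrary Ore extension, and in \S3 we study invariant ideals. In \S4 we prove Theorem \ref{thm:main} and Theorem \ref{thm:type}(1). Parts (2) and (3) are proved in \S5 and \S6, and we close with the cases that remain open.

\section{Prime ideals of Ore extensions}

From now on $R$ is a finitely generated noetherian $k$-algebra satisfying the Dixmier-Moeglin equivalence and $S=R[x;\sigma,\delta]$. In this section $\sigma$ and $\delta$ are arbitrary. Modules are right modules, coefficients are written on the left of $x$, and $\otimes$ means $\otimes_k$. Finitely generated noetherian $k$-algebras satisfy the Nullstellensatz \cite[II.7.16]{BG}. Hence in such algebras (C)$\Rightarrow$(A)$\Rightarrow$(B) on either side, and every prime is an intersection of rational primes.

For a semiprime noetherian ring $B$, let $\Fr(B)$ be its Goldie quotient ring and $\cZ(B)$ the centre of $\Fr(B)$. A \emph{$\sigma$-ideal} is an ideal $I$ with $\sigma(I)=I$. The $\sigma$-prime ideals of a noetherian ring are the intersections of finite $\sigma$-orbits of primes. If $Q$ is any prime, then $(Q:\sigma)=\bigcap_{n\in\mathbb{Z}}\sigma^n(Q)$ is $\sigma$-prime. In a $\sigma$-prime noetherian ring $B$, every nonzero $\sigma$-ideal contains a regular element. In particular, nonzero $\sigma$-eigenvectors in $\cZ(B)$ are units.

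The next two lemmas are standard; compare \cite[Lemmas 3 and 4]{Lor2}.

\begin{lemma}\label{lem:short}
Let $B$ be a $\sigma$-prime noetherian algebra, and let $\sigma$ act on a vector space $E$ with basis $\{e_i\}$ by $\sigma(e_i)=\epsilon_ie_i$, where $\epsilon_i\in k^*$. Every nonzero $\sigma$-stable $B$-subbimodule of $B\otimes E$ contains an element $c\sum z_i\otimes e_i$, where $c\in B$ is regular, $z_i\in\cZ(B)$, $z_{i_0}=1$ for some $i_0$, and $\sigma(z_i)=\epsilon_{i_0}\epsilon_i^{-1}z_i$.
\end{lemma}

\begin{proof}
Take a minimal set of indices supporting a nonzero element, and let $i_0$ belong to it. The $i_0$-coordinate identifies the elements supported on this set with a nonzero $\sigma$-ideal $\fa$. The other coordinates are then bimodule maps $\fa\to B$, so they are multiplications by elements $z_i\in\cZ(B)$. Applying $\sigma$ gives the formula for $\sigma(z_i)$. Take $c\in\fa$ regular.
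\end{proof}

Taking $\sigma=1$ and $B=S/P$ gives the following.

\begin{corollary}\label{cor:ann}
Let $K/k$ be a field extension. If the annihilator in $S$ of an $S\otimes K$-module is a rational prime $P$, then its annihilator in $S\otimes K$ is $P\otimes K$.
\end{corollary}

An ideal $\fa$ of $B$ is a \emph{denominator} for $y\in\Fr(B)$ if $\fa y+y\fa\subseteq B$. We say that $y$ is \emph{defined at} a prime $Q$ if it has a denominator not contained in $Q$.

\begin{lemma}\label{lem:spec}
The elements defined at $Q$ form a ring, and the natural map $\phi:B\to\Fr(B/Q)$ extends to it. The extension takes central elements to central elements.
\end{lemma}

\begin{proof}
A product of denominators is a denominator for the sum and for a product. If $\fa\not\subseteq Q$ is a denominator for $y$, then $\fa y(\fa\cap Q)\subseteq Q$, so $y(\fa\cap Q)\subseteq Q$. Thus $\phi(a)\mapsto\phi(ya)$ is a well-defined right module map on the nonzero ideal $\phi(\fa)$. It is left multiplication by a unique $\phi(y)\in\Fr(B/Q)$, and uniqueness gives the remaining assertions.
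\end{proof}

Suppose that $B$ is $\sigma$-prime and that $y$ is a $\sigma$-eigenvector with $yB=By$. Then $y$ has a nonzero $\sigma$-ideal $\fa$ as a denominator. By the Leibniz rule, $\fa^2$ is a denominator for $w(y)$ for every $\sigma$-derivation $w$ of $B$.

For a homomorphism $\psi:R\to A$, let $M(\psi)=A\otimes_RS=\bigoplus_{n\ge0}Ax^n$, an $A$-$S$-bimodule. Its annihilator in $S$ is the largest ideal contained in $(\ker\psi)S$, and we denote it by $J(\ker\psi)$. Given a prime $Q$ of $R$, we write $A=\Fr(R/Q)$, let $\phi:R\to A$ be the natural map, and put $M(Q)=M(\phi)$. In $S$ we have
\begin{equation}\label{eq:xn}
x^nr=\sigma^n(r)x^n+\Delta_n\sigma^{n-1}(r)x^{n-1}+\cdots,\qquad \Delta_n=\sum_{i=0}^{n-1}\sigma^i\delta\sigma^{-i}.
\end{equation}

Let $N$ be a nonzero subbimodule of $M(Q)$, and let $n$ be the least degree of a nonzero element of $N$. The leading coefficients in degree $n$ form an $A$-$R$-subbimodule of $A$, which must be $A$. So $N$ contains a monic $f$ of degree $n$, and
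\begin{equation}\label{eq:sing}
fr=\phi\sigma^n(r)f\quad(r\in R),\qquad N=\bigoplus_{i\ge0}Afx^i\cong M(\phi\sigma^n).
\end{equation}
We call $n$ the \emph{corank} of $N$. A $\sigma$-derivation $w$ is \emph{inner at} $Q$ if there is $d\in A$ with $\phi w(r)=d\phi(r)-\phi\sigma(r)d$ for all $r$. Comparing coefficients of $x^{n-1}$ in \eqref{eq:sing} shows that $\Delta_n$ is inner at $Q$.

A prime $P$ of $S$ has \emph{degree $n$ over} $Q$ if it is the annihilator of $L=M(Q)/N$ for a maximal subbimodule $N$ of corank $n\ge1$. Filtering $L$ by degree gives
\begin{equation}\label{eq:nilp}
\sigma^{1-n}(Q)\cdots\sigma^{-1}(Q)Q\ \subseteq\ P\cap R\ \subseteq\ \bigcap_{i=0}^{n-1}\sigma^{-i}(Q).
\end{equation}
If $n=1$, then $P$ is the kernel of a homomorphism $S\to A$ extending $\phi$. The following lemma is essentially due to Goodearl and Letzter \cite{GL1}.

\begin{lemma}\label{lem:GL}
Let $P$ be a prime of $S$. There is a prime $Q$ of $R$ such that either $P$ has finite degree over $Q$, or $P=J(Q)$ and $P$ contains a power of $(Q:\sigma)$.
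\end{lemma}

\begin{proof}
Put $\bar S=S/P$. Choose a nonzero $S$-$R$-subbimodule $X\subseteq\bar S$ whose right annihilator $Q$ in $R$ is maximal. Then $Q$ is prime. The $R/Q$-torsion of $X$ is finitely generated on the left, so it is killed by one regular element of $R/Q$. By maximality it is zero.

Let $T=\{s\in S:Xs=0\}\supseteq QS$. Since $XS$ is a nonzero ideal of $\bar S$, the annihilator of $S/T$ is $P$. If $c\in R$ is regular modulo $Q$, then right multiplication by $c$ is injective on the finite length left module $\Fr(\bar S)X$, hence bijective. So $cs\in T$ implies $s\in T$. Therefore $S/T$ embeds in $L=A\otimes_R(S/T)$, which is a quotient of $M(Q)$ with annihilator $P$.

If $L$ is a proper quotient, it has finite length, and $P$ is the annihilator of one of its bimodule composition factors. By \eqref{eq:sing}, $P$ has finite degree over some $\sigma^{-i}(Q)$. Otherwise $P=J(Q)$. The ideal $XS$ contains a regular element, which lies in $\sum_{i<n}Xx^i$ for some $n$. This element is killed by $(Q:\sigma)^n$, so $(Q:\sigma)^n\subseteq P$.
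\end{proof}

\begin{proposition}\label{prop:finite}
Let $P$ be a rational prime of $S$ of degree $n$ over $Q$. Then $Q$ is rational. Moreover, there is an ideal $\fj$ of $R$, no power of which lies in $P$, such that $\fj\subseteq\sqrt{P'\cap R}$ for every prime $P'\supsetneq P$.
\end{proposition}

\begin{proof}
Let $\zeta\in\cZ(R/Q)$ and $K=k(\zeta)$, and let $\tilde Q$ be the kernel of $R\otimes K\to A$. The product $\sigma^{1-n}(\tilde Q)\cdots\tilde Q$ kills $L$. By Corollary \ref{cor:ann} it lies in $(P\cap R)\otimes K$, and hence in the prime ideal $Q\otimes K$. Thus $\sigma^{-i}(\tilde Q)\subseteq Q\otimes K\subseteq\tilde Q$ for some $i$. As $R\otimes K$ is noetherian, $\tilde Q=Q\otimes K$. Now $\tilde Q$ contains an element $a\otimes1-b\otimes\zeta$ with $b\notin Q$, so $\zeta\in k$.

Thus $Q$ is rational, and hence locally closed. By \eqref{eq:nilp}, the minimal primes over $P\cap R$ are the $\sigma^{-i}(Q)$ with $0\le i<n$. Let $\fj$ be the intersection of the primes that strictly contain one of them. Then $\fj\not\subseteq Q$, so no power of $\fj$ lies in $P$.

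It remains to show that $P'\cap R$ lies in none of these minimal primes. We use reduced rank over $R/(P\cap R)$, which is additive \cite[Chapter 11]{GW}. The module $L$ is filtered by the modules $\Fr(R/\sigma^{-i}(Q))$, and $\bar S=S/P$ embeds in $L^n$. So $\bar S$ has finite reduced rank. The ideal $P'/P$ contains a regular element $c$, and $\bar S/c\bar S$ has reduced rank zero. Hence so does its subquotient $R/(P'\cap R)$, as required.
\end{proof}

\section{Invariant ideals}

\begin{assume*}
In \S\S3--5, unless stated otherwise, $\sigma$ and $\delta$ preserve a frame $V$, and $\delta$ has type $\Lambda$, where $\Lambda$ generates a torsion-free group $\Gamma$. We discard from $\Lambda$ any $\lambda$ with $\delta_\lambda=0$.
\end{assume*}

Let $W$ be the span of the $\delta_\lambda$. It is also the span of the $\sigma^i\delta\sigma^{-i}$, so it preserves $V$. An ideal is \emph{invariant} if it is stable under $\sigma$ and $\delta$, or equivalently under $\sigma$ and $W$. We have
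\[
\Delta_n=\sum_\lambda[n]_\lambda\delta_\lambda,\qquad [n]_\lambda=1+\lambda+\cdots+\lambda^{n-1}\ne0\quad(n\ge1).
\]
Since $\Gamma$ is torsion-free, the Skolem-Mahler-Lech theorem \cite{Lech} says that a finite sum $\sum_{\gamma\in\Gamma}p_\gamma(n)\gamma^n$, with polynomials $p_\gamma$ not all zero, vanishes for only finitely many $n$. So a proper subspace of $W$ contains $\Delta_n$ for only finitely many $n$.

Let $G$ be the Zariski closure of $\langle\sigma\rangle$ in ${\rm GL}(V)$. It is commutative, it acts rationally on $R$ by automorphisms, and it has the same stable subspaces as $\sigma$. For each $\gamma\in\Gamma$ there is a character $\chi_\gamma$ of $G$ with $\chi_\gamma(\sigma)=\gamma$, and $g\delta_\lambda g^{-1}=\chi_\lambda(g)\delta_\lambda$. We use \cite[Theorem 1]{Lor2} and \cite[Theorem 1]{Lor3} in the following form.

\begin{theorem}[Lorenz]\label{thm:Lor}
Let $G$ act rationally by automorphisms on a noetherian $k$-algebra $B$. Then $Q\mapsto(Q:\sigma)$ maps the rational primes of $B$ onto the $\sigma$-primes $I$ with $\cZ(B/I)^\sigma=k$, and its fibres are the $G$-orbits. A rational prime $Q$ is locally closed if and only if $(Q:\sigma)$ is not the intersection of the $\sigma$-primes strictly containing it.
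\end{theorem}

For a prime $Q$ of $R$, let $W_Q$ be the subspace of those $w\in W$ that are inner at $Q$. Then $W_{gQ}=gW_Qg^{-1}$ for $g\in G$. We call $Q$ \emph{exceptional} if $W_Q\ne W$ but $\Delta_n\in W_Q$ for some $n\ge1$.

\begin{lemma}\label{lem:lower}
Let $Q$ be a prime of $R$ and $I=(Q:\sigma)$.
\begin{enumerate}
\item If $I$ is invariant, then $J(Q)=IS$.
\item If $I$ is not invariant, then $\Delta_n(I)\not\subseteq Q$ for all large $n$.
\item Let $Q'\supseteq I$ be a prime with $\Delta_n(I)\not\subseteq Q'$. Let $N$ be $\Fr(R/Q')$ or a faithful simple $R/Q'$-module. If $v\in N\otimes_RS$ has degree $n$, then $va$ has degree $n-1$ for some $a\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $IS\subseteq J(Q)$. If $r$ is the leading coefficient of an element of $J(Q)$, then $\sigma^n(r)\in Q$ for all $n\ge0$. So $r\in I$ by local finiteness, and we induct on the degree.

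(2) The span of $W(I)$ is $\sigma$-stable, so if it lay in $Q$ it would lie in $I$. Hence $\{w\in W:w(I)\subseteq Q\}$ is a proper subspace of $W$.

(3) Let $v_n$ be the leading coefficient of $v$. By \eqref{eq:xn}, $va=v_n\Delta_n\sigma^{n-1}(a)x^{n-1}+\cdots$ for $a\in I$. The image of $\Delta_n(I)$ in $R/Q'$ is a nonzero ideal, so it does not kill $v_n$.
\end{proof}

For $q$-skew derivations, the next result is again contained in \cite{GL1}.

\begin{proposition}\label{prop:tri}
A prime $P$ of $S$ either has finite degree over some prime of $R$, or equals $IS$ for an invariant $\sigma$-prime $I$. In either case one of the following holds:
\begin{enumerate}
\item[(I)] $P\cap R$ is an invariant $\sigma$-prime;
\item[(II)] $P$ has degree one over the prime $P\cap R$;
\item[(III)] $P$ has finite degree over an exceptional prime.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $P=J(Q)$ contains a power of $I=(Q:\sigma)$. If $I$ were not invariant, Lemma \ref{lem:lower}(2) and (3) would show that no power of $I$ kills $M(Q)$. So $I$ is invariant and $P=IS$. With Lemma \ref{lem:GL}, this proves the first assertion.

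It remains to consider $P$ of degree $n\ge2$ over a prime $Q$ with $W_Q=W$. Put $I=(Q:\sigma)$. A $\sigma$-derivation that is inner at $Q$ maps $I$ into $Q$, so $I$ is invariant and $I\subseteq P$. As $\delta$ is inner at $Q$, some $x-d$ generates a subbimodule $N_1$ of corank one. The maximal subbimodule $N$ defining $P$ is not contained in $N_1$. Hence its generator $f$ has a nonzero image $a\in M(Q)/N_1=A$, and $a\phi(r)=\phi\sigma^n(r)a$ for all $r$. Thus the ideal $\phi\sigma^n(Q)$ kills $a$, so $\sigma^n(Q)=Q$. Now \eqref{eq:nilp} gives $P\cap R=I$.
\end{proof}

Let $B$ be a $\sigma$-prime noetherian algebra with a $\sigma$-derivation $w$, and let $h\in\cZ(B)$ satisfy $\sigma(h)=\gamma h$. Expanding $w(hr)=w(rh)$ gives
\begin{equation}\label{eq:central}
(1-\gamma)h\,w(r)=w(h)r-\sigma(r)w(h).
\end{equation}
Suppose that $\gamma=1$, that $\sigma w=\lambda w\sigma$, and that $a=w(h)\ne0$. Then $ar=\sigma(r)a$ and $\sigma(a)=\lambda a$. So $a\Fr(B)$ is a nonzero $\sigma$-ideal, $a$ is a unit, and $\sigma$ is conjugation by $a$. In particular $\lambda=1$. Thus
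\begin{equation}\label{eq:kill}
w\big(\cZ(B)^\sigma\big)=0\quad\text{whenever $\sigma w=\lambda w\sigma$ with $\lambda\ne1$.}
\end{equation}

\begin{lemma}\label{lem:exc}
Let $Q$ be an exceptional rational prime and $I=(Q:\sigma)$. Then $\cZ(R/I)$ contains a unit $h$ with $\sigma(h)=\gamma h$ and $1\ne\gamma\in\Gamma$. Moreover, $I$ is not invariant.
\end{lemma}

\begin{proof}
Put $B=R/I$. Let $G$ act on the group algebra $k\Gamma=\bigoplus ky^\gamma$ by $g(y^\gamma)=\chi_\gamma(g)y^\gamma$. For a character $\theta:\Gamma\to k^*$, the kernel $Q_\theta$ of $\phi\otimes\theta:B\otimes k\Gamma\to A$ is a rational prime.

Suppose that $(Q_\theta:\sigma)=0$ for every $\theta$. By Theorem \ref{thm:Lor}, there is $g\in G$ with $gQ_\theta=Q_1$, where $\theta$ is the inclusion of $\Gamma$ in $k^*$ and $1$ is the trivial character. This means that $gQ=Q$ and $\chi_\gamma(g)=\gamma$ for all $\gamma$. Hence $W_Q$ is stable under $\delta_\lambda\mapsto\lambda\delta_\lambda$, so it is spanned by some of the $\delta_\lambda$. As it contains a $\Delta_n$, it equals $W$, a contradiction.

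So some $(Q_\theta:\sigma)$ is nonzero. It meets $B$ trivially, so the element given by Lemma \ref{lem:short} has at least two terms. One of its coefficients is the required $h$.

Suppose that $I$ is invariant. For $w\in W$, the elements $h^{\pm1}$ and $w(h)$ have nonzero $\sigma$-ideals of $B$ as denominators, so they are defined at $Q$. Then \eqref{eq:central} shows that $w\in W_Q$. So $W_Q=W$, a contradiction.
\end{proof}

The next lemma handles the case in which $\delta$ acts on the extended centre like a derivation. Its last step descends a property of invariant subvarieties along a dominant map, an idea used in \cite{BLM}.

\begin{lemma}\label{lem:leaf}
Suppose that $R$ is prime and that $\sigma$ is conjugation by a unit $a$ of $\cQ=\Fr(R)$. Let $\partial$ be a $\sigma$-derivation that commutes with $\sigma$ and preserves $V$, so that $D=a^{-1}\partial$ is a derivation of $\cQ$. Suppose that $Z=\cZ(R)\ne k$ and that $D$ has constants $k$ on $Z$. If $C$ is a finitely generated $D$-stable subalgebra with fraction field $Z$, then the nonzero $D$-stable primes of $C$ have a common nonzero element.
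\end{lemma}

\begin{proof}
Let $F$ be the centre of the fixed ring $\cQ^\sigma$. It contains $Z$ and $a$, and $\partial$ is a derivation of $F$. Choose a minimal prime $\fm$ of $F$. It is $\partial$-stable since the characteristic is zero. Put $F_1=\Fr(F/\fm)$ and $\mathcal N=F_1\otimes_F\cQ$. We have $\fm\cQ=\fm_0\cQ$ for a finitely generated ideal $\fm_0\subseteq\fm$, and $\fm_0F_\fm$ is nilpotent. Since $F_\fm\otimes_F\cQ\ne0$, it follows that $\mathcal N\ne0$. Thus $1\otimes b\ne0$ in $\mathcal N$ for every regular $b\in R$.

Choose a regular $b$, and a power $U$ of $V$, such that $U$ contains $b$ and $zb$ for each $z$ in a finite generating set of $C$. Let $\mathcal K$ be the kernel of $F_1\otimes U\to\mathcal N$. View $\mathcal K$ as an $F_1$-point of a Grassmannian of $U$, and let $X$ be its closure over $k$. Then $k(X)\subseteq F_1$ is the field of definition of $\mathcal K$. Since $\mathcal K$ contains $1\otimes zb-z\otimes b$ but not $1\otimes b$, we have $Z\subseteq k(X)$.

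The space $\mathcal K$ is stable under $\partial\otimes1+1\otimes\partial$. In an affine chart, this says that the derivation $\partial$ of $F_1$ acts on $k(X)$ as the vector field induced by $-\partial|_U\in\mathfrak{gl}(U)$. Let $H\subseteq{\rm GL}(U)$ be the smallest algebraic group whose Lie algebra contains $\partial|_U$. A closed subvariety of the Grassmannian that is tangent to this vector field is $H$-stable, because the Lie algebra of its stabilizer contains $\partial|_U$. In particular $H$ acts on $X$.

As $D$ is nonzero on $Z$ and $\partial=aD$, the image of $a$ lies in $k(X)$. So $a^{-1}\partial$ extends $D|_Z$ to $k(X)$, and it kills $k(X)^H$. The constants of a differential field are linearly disjoint from any differential subfield over the constants of that subfield. Hence $Z$ and $k(X)^H$ are linearly disjoint over $k$. By Rosenlicht's theorem on generic quotients \cite{Ros}, there is a dense open $X^0\subseteq X$, on which $a$ is regular, with a dominant morphism
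\[
(\pi,\pi'):X^0\to{\rm Spec}(C)\times Y.
\]
Here $k(Y)=k(X)^H$ and each fibre of $\pi'$ lies in one $H$-orbit. The image contains a dense open set $O$. Choose $0\ne c_0\in C$ whose nonvanishing locus lies in the first projection of $O$.

Let $\fp$ be a $D$-stable prime not containing $c_0$, and choose a closed point $(p,y)\in O$ with $p$ in the zero set of $\fp$. The ideal generated by $\fp$ on $X^0$ is $\partial$-stable, and so is its radical. Hence the closure of its zero set is $H$-stable. This zero set meets $\pi'^{-1}(y)$, and so contains it. But $\pi(\pi'^{-1}(y))$ is dense in ${\rm Spec}(C)$, so $\fp=0$.
\end{proof}

\begin{proposition}\label{prop:inv}
Let $I$ be an invariant $\sigma$-prime such that $IS$ is a rational prime. There is a $\sigma$-ideal $\fj\supsetneq I$ that lies in every invariant $\sigma$-prime strictly containing $I$ and in every exceptional rational prime containing $I$.
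\end{proposition}

\begin{proof}
We may assume that $I=0$. Put $Z=\cZ(R)$. If $Z^\sigma=k$, then Theorem \ref{thm:Lor} and the equivalence for $R$ show that the nonzero $\sigma$-primes have nonzero intersection $\fj$. An exceptional rational prime $Q$ has $(Q:\sigma)\ne0$ by Lemma \ref{lem:exc}, so it contains $\fj$.

Now let $z\in Z^\sigma\setminus k$. An element of $Z^\sigma$ killed by $\delta$ is central in $\Fr(S)$, and so lies in $k$. By \eqref{eq:kill} and the argument preceding it, $a=\delta(z)=\delta_1(z)$ is a unit and $\sigma$ is conjugation by $a$. Hence $R$ is prime, $Z=Z^\sigma$, and $D=a^{-1}\delta_1$ has constants $k$ on $Z$.

By \cite[Theorems 2.2 and 2.3]{BWW}, the field $Z$ is finitely generated, and $R\otimes Z$ is a noetherian $Z$-algebra satisfying the Dixmier-Moeglin equivalence. The zero ideal of its quotient $ZR\subseteq\Fr(R)$ is rational over $Z$, and so is locally closed. Intersecting $R$ with all nonzero primes of $ZR$, we get a nonzero $\sigma$-ideal $\fj_1$ such that every nonzero ideal of $ZR$ contains a power of $\fj_1$.

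Choose a finitely generated $D$-stable algebra $C$ with fraction field $Z$, and let $c_0\ne0$ be given by Lemma \ref{lem:leaf}. Let $\fa$ be a nonzero $\sigma$-ideal that is a denominator for $a^{\pm1}$, for $c_0^{-1}$ and for a set of generators of $C$. Put $\fj=\fa\fj_1$.

Suppose that a nonzero invariant $\sigma$-prime $I'$ does not contain $\fj$. Let $Q$ be a minimal prime over $I'$, so that $\fj\not\subseteq Q$. Extend $\phi$ by Lemma \ref{lem:spec}, and put $\fp=C\cap\ker\phi$. This is a prime not containing $c_0$. Some $r\in R\setminus Q$ lies in $ZI'$, so $cr\in CI'$ for some $0\ne c\in C$. Then $\phi(c)\phi(r)=0$, so $\fp\ne0$. Next, any $c\in\fp$ has a power $\fb$ of $\fa$ as a denominator, and $c\fb\subseteq(Q:\sigma)=I'$. Hence
\[
aD(c)\fb^2\subseteq\delta_1(c\fb^2)+c\,\delta_1(\fb^2)\subseteq I',
\]
so $D(c)\in\fp$. This contradicts the choice of $c_0$.

Finally, let $Q$ be any prime not containing $\fj$. Applying $w\in W$ to $ar=\sigma(r)a$ gives
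\[
(\sigma w\sigma^{-1}-w)(r)=\sigma(r)d-dr,\qquad d=w(a)a^{-1},
\]
and $d$ is defined at $Q$. So $\delta_\lambda\in W_Q$ for all $\lambda\ne1$. If also $\Delta_n\in W_Q$, then $W_Q=W$. Thus $Q$ is not exceptional.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:type}(1)}

We first isolate the only way in which the equivalence can fail. Given an ultrafilter on a set of indices $\alpha$, ``almost all'' refers to that ultrafilter. We write $n_\alpha\to\infty$ if, for each $m$, almost all $n_\alpha$ exceed $m$.

\begin{proposition}\label{prop:limit}
Let $P$ be a rational prime of $S$ that is not locally closed. Then there are an ultrafilter, exceptional rational primes $Q_\alpha$ of $R$, and integers $n_\alpha\to\infty$ such that:
\begin{enumerate}
\item $M(Q_\alpha)$ has a subbimodule of corank $n_\alpha$;
\item $Q=\{r:r\in Q_\alpha\text{ for almost all }\alpha\}$ is a prime contained in almost all $Q_\alpha$;
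\item $P=J(Q)$, and $(Q:\sigma)$ is not invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the $P_\alpha$ be the rational primes strictly containing $P$. Their intersection is $P$. As $P$ is prime, the sets $\{\alpha:s\notin P_\alpha\}$, for $s\notin P$, have the finite intersection property. Choose an ultrafilter containing them. We may then discard any family of the $P_\alpha$ having a common element outside $P$. We claim that almost all $P_\alpha$ have degree $n_\alpha$ over an exceptional prime $Q_\alpha$, with $n_\alpha\to\infty$. Such $Q_\alpha$ are rational by Proposition \ref{prop:finite}.

Suppose first that $P$ has finite degree, and take $\fj$ from Proposition \ref{prop:finite}. The $P_\alpha$ satisfying (I) or (II) meet $R$ in semiprime ideals, so they contain $\fj$. The others contain $\fj^{n_\alpha}$ by \eqref{eq:nilp}. Since no power of $\fj$ lies in $P$, the claim follows.

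Otherwise $P=IS$, and we may assume for the claim that $I=0$. Take $\fj$ from Proposition \ref{prop:inv}, and put $Z=\cZ(R)$.

Consider first the $P_\alpha$ with $P_\alpha\cap R=0$. Such a prime has finite degree over a rational prime, which is minimal by \eqref{eq:nilp}. This minimal prime does not contain $\fj$, so it is not exceptional, and all of $W$ is inner at it. The same then holds at its translates, which are all the minimal primes. So $\Fr(R)[x;\sigma,\delta]=\Fr(R)[x';\sigma]$ with $x'=x-d$ for some $d\in\Fr(R)$.

The ring $\Fr(R)[x'^{\pm1};\sigma]$ is simple. Indeed, a proper nonzero ideal would contain an element $1+a_1x'+\cdots+a_mx'^m$ of minimal length, with $m\ge1$. This element would be central, contrary to the rationality of $P$. Therefore the extension of $P_\alpha$ to $\Fr(R)[x';\sigma]$ contains $x'$. So all these $P_\alpha$ contain $cx'$, where $c$ is a fixed regular element with $cd\in R$, and we discard them.

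The remaining $P_\alpha$ satisfying (I) contain $\fj$. Consider those satisfying (II). If $Z=k$, then $R$ is prime and its zero ideal is locally closed, so they have a common nonzero element. Otherwise take $z\in Z\setminus k$, which cannot commute with $x$. Choose a regular $b\in R$ with $b'=zb\in R$, and put
\[
s=b'xb-bxb'=b(zx-xz)b\ne0.
\]
If $P_\alpha$ is the kernel of $\phi:S\to A$, then $\phi(b')y\phi(b)=\phi(b)y\phi(b')$ for all $y\in\phi(R)$. By Martindale's lemma \cite[Theorem 1]{Mar}, $\phi(b)$ and $\phi(b')$ are linearly dependent over the centre of $A$. Hence $s\in P_\alpha$. So almost all $P_\alpha$ satisfy (III). These contain $\fj^{n_\alpha}$, and the claim follows.

The ideal $Q$ is finitely generated, so it lies in almost all $Q_\alpha$, and it is then clearly prime. We have $J(Q)\subseteq J(Q_\alpha)\subseteq P_\alpha$ for almost all $\alpha$, so $J(Q)\subseteq P$. Conversely, if $s\in P$ has degree less than $n_\alpha$, then $1\otimes s=0$ in $M(Q_\alpha)$. Hence $P\subseteq QS$, and so $P=J(Q)$.

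Finally, if $(Q:\sigma)$ were invariant, then $P=(Q:\sigma)S$. Proposition \ref{prop:inv} would give a $\sigma$-ideal $\fj\supsetneq(Q:\sigma)$ lying in almost all $Q_\alpha$, and hence in $Q$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $q=1$ or $q$ is not a root of unity, the assumptions of \S3 hold and $\Delta_n=[n]_q\delta$ spans $W$. So there are no exceptional primes, and Proposition \ref{prop:limit} gives the result.

Let $q$ have finite order $\ell>1$, and put $t=x^\ell$. The $q$-Leibniz rule gives $tr=\sigma^\ell(r)t+\delta^\ell(r)$. So $S$ contains $S_0=R[t;\sigma^\ell,\delta^\ell]$, which satisfies the equivalence by the case $q=1$. Since $\sigma$ commutes with $\delta^\ell$, it extends to $S_0$ with $\sigma(t)=t$. The formula $\delta(s)=xs-\sigma(s)x$ then defines a $\sigma$-derivation of $S_0$, as it sends $rt^i$ to $\delta(r)t^i$. Thus $S$ is a homomorphic image of $S_0[y;\sigma,\delta]$ in which $y^\ell-t$ maps to zero.

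Apply \S2 to this Ore extension of $S_0$. A prime containing the monic element $y^\ell-t$ is not of the form $J(Q)$, so by Lemma \ref{lem:GL} it has finite degree, necessarily at most $\ell$. Let $P$ be such a prime that is rational, and take $\fj$ from Proposition \ref{prop:finite}. By \eqref{eq:nilp}, $\fj^\ell$ lies in every prime strictly containing $P$. It does not lie in $P$, so $P$ is locally closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}(1)]
The opposite ring of $S$ is $R^{\rm op}[x;\sigma^{-1},-\delta\sigma^{-1}]$, which has type $\Lambda^{-1}$. So it is enough to show that a rational prime $P$ is right primitive. We may assume that $P$ is not locally closed. Then $P=J(Q)$ as in Proposition \ref{prop:limit}. Put $I=(Q:\sigma)$, and choose $m$ such that $\Delta_n(I)\not\subseteq Q$ for $n>m$.

We replace $Q$ by a rational prime, using the device of \cite[Lemma 2.1]{BWW}. Let $K$ be the algebraic closure of $Z=\cZ(R/Q)$, and let $\tilde Q$ be the kernel of $R\otimes K\to A\otimes_ZK$. This is a rational prime of the $K$-algebra $R\otimes K$, since scalar extension preserves rationality \cite[Lemma 7]{Lor2}. We have $\tilde Q\cap R=Q$, and $J(\tilde Q)=P\otimes K$ by Corollary \ref{cor:ann}. The data $R,\sigma,\delta,I,P$ are defined over a countable subfield $k_0$. As $|K|=|k|$, there is a $k_0$-isomorphism $K\cong k$. It carries $\tilde Q$ to a rational prime $Q'\supseteq I$ of $R$ with $J(Q')=P$ and with $\Delta_n(I)\not\subseteq Q'$ for $n>m$.

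Let $N$ be a faithful simple $R/Q'$-module. Then $N\otimes_RS$ has annihilator $P$. By Lemma \ref{lem:lower}(3), each nonzero submodule contains elements of every degree at least $m$. So the quotient by it has length at most $m$ over $R$. Thus $N\otimes_RS$ has finite length over $S$, and $P$ is the annihilator of one of its composition factors.
\end{proof}

\section{Proof of Theorem \ref{thm:type}(2)}

We now assume in addition that $\GK R<\infty$, that $1\notin\Lambda$, and that $\Gamma=\langle q\rangle$ is infinite cyclic. Write $\chi=\chi_q$ and $w_j=\delta_{q^j}$, so that $\delta=\sum_{j\ne0}w_j$.

The eigenvalues of $\sigma$ on $V^N$ are products of $N$ eigenvalues on $V$. Using a homomorphism $k^*\to\mathbb{Q}$ with $q\mapsto1$, we find an integer $\kappa$ with the following property for all $N\ge1$: if $q^i$ is a ratio of two eigenvalues of $\sigma$ on $V^N$, then $|i|<\kappa N$. In particular $w_j^{\kappa N}(V^N)=0$.

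We use two standard facts \cite[Chapter 3]{KL}. Adjoining a central variable raises Gelfand-Kirillov dimension by one, and factoring out an ideal that contains a regular element lowers it by at least one.

\begin{lemma}\label{lem:cas}
Let $Q$ be a prime of $R$ such that $P=J(Q)$ is a rational prime, and let $I=(Q:\sigma)$. Then $\cZ(R/I)^\sigma=k$.
\end{lemma}

\begin{proof}
We may assume that $Q$ contains no nonzero invariant ideal. Suppose that $\zeta\in\cZ(R/I)^\sigma\setminus k$. Extend $\sigma$ and the $w_j$ to the polynomial ring $R[y]$, linearly over $k[y]$. Call a $\sigma$-prime $T$ of $R[y]$ \emph{good} if
\[
T\cap k[y]=0,\qquad T\cap R\subseteq Q,\qquad T\ne(T\cap R)[y].
\]
The kernel of the map $R[y]\to\Fr(R/I)$ with $y\mapsto\zeta$ is good. Choose a good $T$ for which $d=\GK R/(T\cap R)$ is within less than $1$ of the supremum of its possible values. By the third condition, $\GK R[y]/T\le d$.

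Suppose that some $w=w_j$ does not preserve $T\cap R$. Put
\[
T'=\{r\in R[y]:w^n(r)\in T\text{ for all }n\ge0\}.
\]
This is a $\sigma$-ideal, and we check that it is $\sigma$-prime. Let $\fa,\fb$ be $\sigma$-ideals not contained in $T'$. Take $i,l$ minimal with $w^i(\fa)\not\subseteq T$ and $w^l(\fb)\not\subseteq T$. Then $w^i(\fa)+T$ and $w^l(\fb)+T$ are $\sigma$-ideals. For $a\in\fa$ and $b\in\fb$, the element $w^{i+l}(ab)$ is congruent modulo $T$ to a nonzero scalar multiple of $\sigma^lw^i(a)\,w^l(b)$. Hence $\fa\fb\not\subseteq T'$.

Since $w^{\kappa N}$ kills $(V+ky)^N$, we have $\GK R[y]/T'\le d+1$. On the other hand, $T'\cap R$ is a $\sigma$-prime strictly contained in $T\cap R$, so $\GK R/(T'\cap R)\ge d+1$. These inequalities force $T'\ne(T'\cap R)[y]$. So $T'$ is good, which contradicts the choice of $T$.

Thus $T\cap R$ is invariant, hence zero, and $R$ is $\sigma$-prime. By Lemma \ref{lem:short}, $T$ contains $cp(y)$, with $c$ regular and $0\ne p\in\cZ(R)^\sigma[y]$. If $p\in k[y]$, then $\sigma$-primeness gives $p\in T$, which is excluded. So there is $z\in\cZ(R)^\sigma\setminus k$.

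Every element of the field $\cZ(R)^\sigma$ is killed by $\delta$, by \eqref{eq:kill}. Hence it has a nonzero invariant denominator, and is defined at $Q$. In particular $\phi(z)\notin k$. Choose $r\notin Q$ with $zr\in R$. Since $z$ commutes with $x$, the element $zr\otimes1-r\otimes\phi(z)$ of $S\otimes\cZ(R/Q)$ kills $M(Q)$. Corollary \ref{cor:ann} gives $r\in P\cap R\subseteq Q$, a contradiction.
\end{proof}

Let $F/k$ be a field extension and let $\psi:R\otimes F\to A'$ be a homomorphism of $F$-algebras. Suppose that $s\in S\otimes F$ does not kill $M(\psi)=\bigoplus A'x^n$. The \emph{shift} of $s$ is the largest $e$ such that some $x^ns$ has degree $n+e$ in $M(\psi)$. The \emph{symbol} of $s$ is the sequence whose $n$th term, for $n\ge0$, is the coefficient of $x^{n+e}$ in $x^ns$. Let $\Sigma_N(\psi)$ consist of $0$ and the symbols of elements of $V^NF[x]$.

\begin{lemma}\label{lem:symbol}
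\begin{enumerate}
\item $\Sigma_N(\psi)$ is an $F$-vector space. Its dimension is the rank, as a right $F[x]$-module, of $V^NF[x]$ modulo the annihilator of $M(\psi)$.
\item Let $s\in V^NF[x]$ and $e\in\mathbb{Z}$. There is a finite sum $p(y,z)=\sum r_{li}y^lz^i$, with $r_{li}\in V^N\otimes F$, $l\ge0$ and $|i|<\kappa N$, such that for every $n\ge0$ the coefficient of $x^{n+e}$ in $x^ns\in S\otimes F$ is $\sigma^n(p(n,q^n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $s$ by $sx$ raises the shift by one and keeps the symbol. So $\Sigma_N(\psi)$ is a vector space, and elements with independent symbols are independent over $F[x]$.

For the reverse inequality, let $r$ be the rank and $d=\dim V^N$. Left multiplication by $x$ is an endomorphism of the free right $F[x]$-module $V^NF[x]$. By the Cayley-Hamilton theorem, $x^ns\in\sum_{i<d}x^isF[x]$ for all $n$. So all shifts exceed $-d$. Modulo the annihilator, $\sum_{i\le m}V^NFx^i$ has dimension at least $(m+1)r$. Filtering it by shift gives $(m+1)r\le(m+d)\dim\Sigma_N(\psi)$. Now let $m\to\infty$.

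(2) Let $c_m(n)\in{\rm End}(V^N)$ send $r$ to the coefficient of $x^{n-m}$ in $x^nr$. Then $c_m(n+1)=\sigma c_m(n)+\delta c_{m-1}(n)$. This recursion is block triangular with diagonal blocks $\sigma$. So $c_m(n)$ is an exponential polynomial in $n$ whose bases are eigenvalues of $\sigma$ on $V^N$. The operators $T_m(n)=\sigma^{-n}c_m(n)$ satisfy
\[
T_m(n+1)-T_m(n)=\sum_jq^{-jn}\sigma^{-1}w_jT_{m-1}(n).
\]
By induction on $m$, $T_m(n)$ is a polynomial in $n$ and $q^{\pm n}$. The bases $q^i$ that occur are ratios of eigenvalues, so $|i|<\kappa N$. The assertion follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}(2)]
Suppose that $P$ is rational and not locally closed. Take $Q_\alpha$, $n_\alpha$ and $Q$ from Proposition \ref{prop:limit}, and put $I=(Q:\sigma)$. Let $\bar V$ be the image of $V$ in $R/I$, and put $\beta(N)=\dim\bar V^N$. Let $r(N)$ be the rank over $k[x]$ of the image of $V^Nk[x]$ in $S/P$. We shall bound $r(N)$ from below and from above in terms of $\beta$.

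\smallskip
\emph{Step 1: the primes $Q_\alpha$ lie in one orbit.}
By Lemma \ref{lem:cas} and Theorem \ref{thm:Lor}, the $\sigma$-primes strictly containing $I$ intersect in a $\sigma$-ideal larger than $I$. This ideal is not contained in $Q$, so $(Q_\alpha:\sigma)=I$ for almost all $\alpha$. Fix one such $Q_\alpha$ and call it $Q_0$, with natural map $\phi_0:R\to A_0$. By Theorem \ref{thm:Lor}, we may assume that $Q_\alpha=\ker(\phi_0g_\alpha)$ with $g_\alpha\in G$. Put $t_\alpha=\chi(g_\alpha)$. Since $\Delta_{n_\alpha}\in W_{Q_\alpha}$, we have
\[
g_\alpha\Delta_{n_\alpha}g_\alpha^{-1}=\sum_jt_\alpha^j\,\frac{1-q^{jn_\alpha}}{1-q^j}\,w_j\in W_{Q_0}.
\]
Choose a nonzero linear form $\ell$ on $W$ that vanishes on $W_{Q_0}$. Then $B(t_\alpha)=B(q^{n_\alpha}t_\alpha)$, where $B(y)=\sum_j\ell(w_j)y^j/(1-q^j)$ is a nonconstant Laurent polynomial.

Let $K$ be the ultrapower of $k$, which is an algebraically closed field. Let $g\in G(K)$ and $t,\gamma,\nu\in K$ be the classes of the families $g_\alpha$, $t_\alpha$, $q^{n_\alpha}$, $n_\alpha$. By the Skolem-Mahler-Lech theorem, $\gamma$ and $\nu$ are algebraically independent over $k$. As $B(t)=B(\gamma t)$, the element $\gamma$ lies in the algebraic closure $K_0$ of $k(t)$ in $K$. Hence $t$ is transcendental over $k$, and $\nu$ is transcendental over $K_0$.

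The homomorphism $\psi=\phi_0g:R\to A_0\otimes K$ has kernel $Q$. So $M(\psi)$ has annihilator $P$ in $S$, and annihilator $P\otimes K$ in $S\otimes K$ by Corollary \ref{cor:ann}.

\smallskip
\emph{Step 2: the lower bound.}
Define a homomorphism
\[
\rho:(R/I)[y^{\pm1}]\to(A_0\otimes K)^{\mathbb{N}},\qquad \rho(\bar ry^i)=\big(q^{in}\psi\sigma^n(r)\big)_{n\ge0}.
\]
It is injective. Indeed, if $\sum\bar r_iy^i$ lies in the kernel, then by density $\sum\chi(u)^i\phi_0gu(r_i)=0$ for all $u\in G(K)$. Take $u=g^{-1}u_0$ with $u_0\in G(k)$. As $t$ is transcendental, we get $\phi_0u_0(r_i)=0$ for all $u_0$, and so $r_i\in I$.

For $s\in S$ that does not raise degrees on $M(\psi)$, call the sequence of coefficients of $x^n$ in $x^ns$ the \emph{diagonal} of $s$. Diagonals are multiplicative, and a nonzero diagonal is a symbol. The diagonal of $r\in R$ is $\rho(\bar r)$. For $a\in I$, equation \eqref{eq:xn} shows that $\sigma(a)x$ does not raise degrees and has diagonal $\rho(b)$, where
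\[
b=\sum_j\frac{y^{-j}-1}{1-q^j}\,\overline{w_j(a)}.
\]
Since $I$ is not invariant, we may choose $j$ with $w_j(I)\not\subseteq I$ and with $|j|$ maximal. The image of $w_j(I)$ is a nonzero $\sigma$-ideal of $R/I$, so we may choose $a$ with $\overline{w_j(a)}$ regular. Then the highest or the lowest term of $b$ has nonzero exponent and regular coefficient. Hence $\sum_{l=0}^N\bar V^Nb^l$ has dimension $(N+1)\beta(N)$. By Lemma \ref{lem:symbol}(1), there is an integer $C_1$ such that
\begin{equation}\label{eq:lower}
(N+1)\beta(N)\le r(C_1N)\qquad(N\ge1).
\end{equation}

\smallskip
\emph{Step 3: the symbols contain no powers of $n$.}
Choose $g_0\in G(K_0)$ with $\chi(g_0)=t$, and put $\psi_0=\phi_0g_0:R\otimes K_0\to A_0\otimes K_0$. The element $g_0^{-1}g$ lies in the kernel of $\chi$, so it commutes with $\sigma$ and $\delta$. It therefore extends to an automorphism of $S\otimes K$ that fixes $x$ and preserves $V^NK[x]$. Twisting by it turns $M(\psi_0)\otimes_{K_0}K$ into $M(\psi)$. The latter has annihilator $P\otimes K$, so Lemma \ref{lem:symbol}(1) gives
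\[
r(N)\le\dim_{K_0}\Sigma_N(\psi_0).
\]

Let $s\in V^NK_0[x]$ have shift $e$ on $M(\psi_0)$, and take $p$ from Lemma \ref{lem:symbol}(2). The symbol of $s$ is $c(n)=\psi_0\sigma^n(p(n,q^n))$. Represent $g_0,s,p$ by families $g_{0,\alpha},s_\alpha,p_\alpha$, and put $\psi_\alpha=\phi_0g_{0,\alpha}$.

Having shift at most $e$ amounts to finitely many equations, since it concerns finitely many sequences, each satisfying a fixed linear recurrence. So for almost all $\alpha$, the element $s_\alpha$ raises degrees on $M(\psi_\alpha)$ by at most $e$. Moreover $M(\psi_\alpha)$ is a twist of $M(Q_\alpha)$. By \eqref{eq:sing}, there is an embedding $M(\psi_\alpha\sigma^{n_\alpha})\to M(\psi_\alpha)$ given by $x^i\mapsto f_\alpha x^i$, with $f_\alpha$ monic of degree $n_\alpha$. Compute the coefficient of $x^{n+e}$ in $f_\alpha x^{n-n_\alpha}s_\alpha$ in both modules. For $n\ge n_\alpha$ this gives
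\[
\psi_\alpha\sigma^n\big(p_\alpha(n,q^n)\big)=\psi_\alpha\sigma^n\big(p_\alpha(n-n_\alpha,q^{n-n_\alpha})\big).
\]
Both sides are exponential polynomials in $n$, so the equality holds for all $n$. Thus, for each fixed $n\ge0$,
\[
c(n)=\psi_0\sigma^n\big(p(n-\nu,q^n\gamma^{-1})\big)\quad\text{in }A_0\otimes K.
\]
Everything here except $\nu$ is defined over $K_0$, and $\nu$ is transcendental over $K_0$. We may therefore substitute $n$ for $\nu$, obtaining $c(n)=\psi_0\sigma^n(p(0,q^n\gamma^{-1}))$. Hence $\Sigma_N(\psi_0)$ lies in the $K_0$-span of the sequences
\begin{equation}\label{eq:span}
\big(q^{in}\psi_0\sigma^n(r)\big)_{n\ge0},\qquad r\in\bar V^N,\quad|i|<\kappa N.
\end{equation}

\smallskip
\emph{Step 4: the upper bound.}
By Lemma \ref{lem:exc}, applied to $Q_0$, there is a unit $h\in\cZ(R/I)$ with $\sigma(h)=q^mh$ and $m>0$. The group $G$ acts rationally on $(R/I)[h^{\pm1}]$, with $u(h)=\chi(u)^mh$. By Lemma \ref{lem:spec}, $\phi_0$ extends to this ring, and $\phi_0(h)\in k^*$ because $Q_0$ is rational. Hence $\psi_0\sigma^n(h)=q^{mn}t^m\phi_0(h)$.

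It follows that the span of \eqref{eq:span} is contained in the span of the analogous sequences with $0\le i<m$ and $r\in\sum_{|l|\le\kappa N}\bar V^Nh^l$. Choose a regular $v\in R/I$ with $h^{\pm1}v\in R/I$. Multiplication by $v^{\kappa N}$ embeds this sum in $\bar V^{C_2N}$, for an integer $C_2$ independent of $N$. So
\begin{equation}\label{eq:upper}
r(N)\le m\,\beta(C_2N)\qquad(N\ge1).
\end{equation}

By \eqref{eq:lower} and \eqref{eq:upper}, there is an integer $C\ge2$ with $N\beta(N)\le m\beta(CN)$ for all $N$. Iterating gives $\beta(C^i)\ge C^{i(i-1)/2}m^{-i}$. This contradicts $\GK R<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:type}(3)}

The hypothesis provides $\lambda,\mu\in\Lambda$ such that either $\lambda=1\ne\mu$, or $\lambda$ and $\mu$ are multiplicatively independent. Put $p=\mu/\lambda$, which is not a root of unity. Let $R=k\langle h,u\rangle/(hu-puh)$. This quantum plane satisfies the equivalence, and its primes are completely prime. Define
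\[
\sigma(h)=ph,\qquad\sigma(u)=\lambda^{-1}u,\qquad\delta(h)=0,\qquad\delta(u)=1+h.
\]
These maps respect the relation and preserve the frame $k+kh+ku$. Also $\delta=\delta_\lambda+\delta_\mu$, where $\delta_\lambda(u)=1$, $\delta_\mu(u)=h$, and both kill $h$. We show that the zero ideal of the domain $S=R[x;\sigma,\delta]$ is rational but not locally closed.

The element $v=ux$ commutes with $h$, and $S[u^{-1}]$ is a skew Laurent extension of $k[h,v]$. The map $\tau(r)=u^{-1}ru$ satisfies $\tau(h)=ph$ and $\tau(v)=\lambda^{-1}v+1+h$. Since $p\ne\lambda^{-1}$, an affine change of coordinates turns $\tau$ into $(h,v')\mapsto(ph,\lambda^{-1}v')$ if $\lambda\ne1$, and into $(h,v')\mapsto(ph,v'+1)$ if $\lambda=1$. In both cases $\tau$ has a dense orbit in the plane. Hence $\cZ(S)=k(h,v)^\tau=k$.

Grade $S$ by $\deg x=1$, $\deg u=-1$ and $\deg h=0$. The part of degree zero is $k[h,v]$. For $t\in k$, let $M_t=k[x]$ be the graded module induced from the character $u\mapsto0$, $h\mapsto t$. By \eqref{eq:xn},
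\[
x^i\cdot h=p^it\,x^i,\qquad x^i\cdot u=\lambda^{1-i}\big([i]_\lambda+[i]_\mu t\big)x^{i-1}.
\]
Put $t_n=-[n]_\lambda/[n]_\mu$. By the Skolem-Mahler-Lech theorem, this sequence takes each value only finitely often. So for infinitely many $n$, the value $t_n$ differs from $t_1,\dots,t_{n-1}$. For such $n$, the quotient $M_{t_n}/x^nk[x]$ is a simple module of dimension $n$.

The annihilators of these modules are nonzero graded primes. If their intersection were nonzero, it would contain a nonzero polynomial $F(h,v)$. For each $i\ge0$ we would then have
\[
F\big(p^it,\ \lambda^{1-i}([i]_\lambda+[i]_\mu t)\big)=0
\]
for infinitely many $t$, and hence for all $t$. So $F$ would vanish on a line through the point $(0,[i]_{\lambda^{-1}})$, other than the line $h=0$. These lines are distinct for distinct $i$, which is impossible. Thus the zero ideal is not locally closed. \qed

\medskip
Our results do not settle every frame-preserving extension. Theorem \ref{thm:type} leaves open the types with at least two elements that generate a group with torsion. It also does not cover $\sigma$-derivations that have no type, which occurs when conjugation by $\sigma$ is not diagonalizable on the span of the $\sigma^i\delta\sigma^{-i}$. We do not know whether finite Gelfand-Kirillov dimension is needed in Theorem \ref{thm:type}(2), and we have kept the hypotheses of \cite{BWW} on the base field.

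\end{document}
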